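\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\uU}{\underline{U}}
\numberwithin{equation}{section}

\title{Lane-Emden systems with one large exponent:\\ uniform bounds, concentration, and the 1-bilaplacian limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

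\begin{document}
\maketitle

\begin{abstract}
We consider the Lane-Emden system
\[
-\Delta U=V^\b,\ -\Delta V=U^\a \text{ in }\Omega,\qquad U=V=0\text{ on }\partial\Omega,
\]
in a smooth bounded domain of $\R^N$, $N\ge2$, with $\a$ fixed and $\b\to\infty$. For $\a(N-2)<2$, Abatangelo, Salda\~na and Tavares showed that least-energy solutions converge to solutions of a 1-bilaplacian equation. We prove convergence, up to subsequences, for \emph{all} positive solutions, with optimal a priori bounds and with no assumption on the energy or on the shape of $\Omega$. For least-energy solutions we prove the conjecture of these authors that $V^\b$ converges to a single Dirac mass, and we find the exact rate and profile of the concentration.

We also treat the last subcritical value, $\a=2/(N-2)$. In this case $V$ is uniformly bounded for all positive solutions, and least-energy solutions have exactly one peak, whose height, mass and position we determine.
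\end{abstract}

\section{Introduction}

This paper concerns the Lane-Emden system
\begin{equation}\label{sys}
-\Delta U=|V|^{\b-1}V,\ -\Delta V=|U|^{\a-1}U\text{ in }\Omega,\qquad U=V=0\text{ on }\partial\Omega,
\end{equation}
when $\a>0$ is fixed and $\b\to\infty$. Throughout, $\Omega\subset\R^N$ is a bounded domain of class $C^{2,\gamma}$, $N\ge2$, and
\[
q:=\a+1,\qquad \sigma:=2-\a(N-2)=N-q(N-2).
\]
The subcriticality condition $\frac1{\a+1}+\frac1{\b+1}>\frac{N-2}N$ holds for every $\b$ exactly when $\sigma\ge0$. If $\sigma<0$ and $\b$ is large, there are no positive solutions in star-shaped domains \cite{Mit}. We cover the whole range $\sigma\ge0$.

For $\sigma>0$, the limit problem was identified by Abatangelo, Salda\~na and Tavares \cite{AST}. It is the Navier 1-bilaplacian equation
\begin{equation}\label{1bi}
\Delta\Big(\frac{\Delta u}{|\Delta u|}\Big)=|u|^{\a-1}u\text{ in }\Omega,\qquad u=\frac{\Delta u}{|\Delta u|}=0\text{ on }\partial\Omega.
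\end{equation}
As in \cite{PRT,AST}, let $BL_0(\Omega)$ be the space of those $u\in W^{1,1}_0(\Omega)$ whose Laplacian is a measure with finite total variation $|\Delta u|_T$. A function $u\in BL_0(\Omega)$ solves \eqref{1bi} if some $v\in W^{1,1}_0(\Omega)$ satisfies
\begin{equation}\label{1bi:def}
-\Delta v=|u|^{\a-1}u,\qquad |v|_\infty\le1,\qquad \int_\Omega u(-\Delta v)=|\Delta u|_T .
\end{equation}
Its energy is $|\Delta u|_T-\frac1q|u|_q^q$. The main result of \cite{AST} states that \emph{least-energy} solutions of \eqref{sys} converge, up to a subsequence, to some least-energy solution of \eqref{1bi}. The proof is variational, so it does not apply to other solutions. It gives no rate, and the form of the limit in a general domain is left as a conjecture.

Our first theorem removes the least-energy assumption. Let $G$ be the Dirichlet Green function of $-\Delta$ in $\Omega$, and put $1^*=\frac N{N-1}$, $1^{**}=\frac N{N-2}$ ($1^{**}=\infty$ if $N=2$).

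\begin{theorem}\label{all:thm}
Let $\sigma>0$.
\begin{enumerate}
\item[(a)] There is $C=C(\Omega,\a)$ such that, for $\b\ge\b_0:=\max\{2,2/\a\}$, every positive solution of \eqref{sys} satisfies $\int_\Omega V^{\b+1}=\int_\Omega U^{\a+1}\le C$ and
\begin{align*}
|U|_\infty&\le C\b^{(N-2)/\sigma}, & C^{-1}\le|V|_\infty^\b&\le C\b^{N/\sigma} &&\text{if }N\ge3,\\
|U|_\infty&\le C\log\b, & C^{-1}\le|V|_\infty^\b&\le C\b(\log\b)^\a &&\text{if }N=2.
\end{align*}
\item[(b)] Let $(U_\b,V_\b)$ be any positive solutions of \eqref{sys}. There is a positive solution $U_\infty$ of \eqref{1bi} such that, up to a subsequence, as $\b\to\infty$,
\[
U_\b\to U_\infty\text{ in }W^{1,t}_0(\Omega)\text{ for }1\le t<1^*,\qquad
V_\b\to V_\infty\text{ in }W^{2,t}(\Omega)\text{ for }1\le t<1^{**}/\a,
\]
where $V_\infty=\int_\Omega G(\cdot,y)U_\infty^\a(y)\,dy$. Moreover, $V_\b^\b\weakto\mu:=-\Delta U_\infty$ as measures on $\overline\Omega$, and $\mu$ is supported in $K:=\{V_\infty=1\}$, a compact subset of $\Omega$ with zero Lebesgue measure.
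\end{enumerate}
\end{theorem}

The measure $\mu$ need not be atomic: for radial solutions in an annulus it is spread over a sphere (Remark~\ref{annulus}). For least-energy solutions, the conjecture at the end of \cite[Section 4]{AST} is that $\mu$ is a single Dirac mass, located at a maximum point of
\begin{equation}\label{h:def}
h(x):=\int_\Omega G(x,y)^q\,dy .
\end{equation}
The next theorem proves it. Least-energy solutions do not change sign, and we always take them positive. We write $h_*:=\max h$ and $m_*:=h_*^{-1/\a}$.

\begin{theorem}\label{conj:thm}
Let $\sigma>0$ and let $(U_\b,V_\b)$ be least-energy solutions of \eqref{sys}. Then, in Theorem~\ref{all:thm}(b), there is $x_M\in\Omega$ with $h(x_M)=h_*$ such that
\[
\mu=m_*\delta_{x_M},\qquad U_\infty=m_*G(\cdot,x_M),\qquad K=\{x_M\}.
\]
The least-energy solutions of \eqref{1bi} are exactly the functions $\pm m_*G(\cdot,x)$ with $h(x)=h_*$.
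\end{theorem}

We can also describe how the Dirac mass forms. If $N\ge3$, let $\eps_\b:=(h_*/\b)^{1/\sigma}$ and let $(u,w)$ be the radial solution of
\begin{equation}\label{limsys}
-\Delta u=e^w,\quad -\Delta w=u^\a,\quad u>0\quad\text{in }\R^N,\qquad \lim_{|z|\to\infty}u(z)=0,\qquad \int_{\R^N}e^w=1;
\end{equation}
its existence and uniqueness are proved in Section~\ref{N3:sec}. If $N=2$, let
\[
\eps_\b:=\Big(\frac{4h_*}{\b}\Big)^{1/2}\Big(\frac{4\pi}{\log\b}\Big)^{\a/2},\qquad e^{w(z)}:=\frac1\pi e^{-|z|^2}.
\]
Finally, with $p:=1+\frac1\b$, consider the nonlinear eigenvalue which determines the least energy,
\[
\Lambda_\b:=\inf\big\{|\Delta\varphi|_p:\ \varphi\in W^{2,p}(\Omega)\cap W_0^{1,p}(\Omega),\ |\varphi|_q=1\big\}.
\]

\begin{theorem}\label{profile:thm}
Let $\sigma>0$, let $(U_\b,V_\b)$ be least-energy solutions of \eqref{sys}, extended by zero, and let $x_\b$ be a maximum point of $V_\b$. As $\b\to\infty$,
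\begin{equation}\label{profile}
\eps_\b^N\,V_\b(x_\b+\eps_\b\,\cdot)^\b\to m_*e^{w}\qquad\text{in }L^1(\R^N)\text{ and locally uniformly},
\end{equation}
and
\begin{gather}
\eps_\b^{N-2}|U_\b|_\infty\to m_*u(0)\ \text{ if }N\ge3,\qquad \frac{|U_\b|_\infty}{\log\b}\to\frac{m_*}{4\pi}\ \text{ if }N=2,\label{Urate}\\
|V_\b|_\infty=1+\frac1\b\Big(N\log\frac1{\eps_\b}+\log m_*+w(0)+o(1)\Big),\label{Vrate}\\
h_*^{1/q}\Lambda_\b=1+\frac1\b\Big(N\log\frac1{\eps_\b}+\frac N\sigma+\int_{\R^N}we^w+o(1)\Big).\label{Lrate}
\end{gather}
In particular, the upper bounds in Theorem~\ref{all:thm}(a) have the optimal order in every domain.
\end{theorem}

When $\sigma=0$, that is, $N\ge3$ and $\a=\frac2{N-2}$, the integral \eqref{h:def} diverges. Let $c_N|x|^{2-N}$ be the fundamental solution and $\kappa:=c_N^q|\partial B_1|$. In this case we define $h$ as the finite part
\begin{equation}\label{h0:def}
h(x):=\lim_{\delta\to0}\Big(\int_{\Omega\setminus B_\delta(x)}G(x,y)^q\,dy-\kappa\log\frac1\delta\Big),\qquad x\in\Omega .
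\end{equation}

\begin{theorem}\label{end:thm}
Let $N\ge3$ and $\a=\frac2{N-2}$.
\begin{enumerate}
\item[(a)] There is $C=C(\Omega)$ such that $|V|_\infty\le C$ for every positive solution of \eqref{sys} with $\b\ge\b_0$.
\item[(b)] Least-energy solutions satisfy $|V_\b|_\infty\to e^{(N-2)/N}$. Up to a subsequence, there is a maximum point $x_M\in\Omega$ of $h$ such that, with $m_0:=(Nq\,e^{1/q}/\kappa)^{1/\a}$,
\[
\b^{1/\a}V_\b^\b\weakto m_0\delta_{x_M},\qquad \b^{1/\a}U_\b\to m_0G(\cdot,x_M)\ \text{ in }W^{1,t}_0(\Omega)\text{ for }1\le t<1^*.
\]
\end{enumerate}
\end{theorem}

In (b) we have $U_\b\to0$ in $L^1(\Omega)$, so the assumption $\sigma>0$ in Theorem~\ref{all:thm} is sharp. Subsequences cannot be avoided in general, as one sees by rotating solutions in an annulus. In convex domains we have the following result.

\begin{prop}\label{convex:prop}
Let $\Omega$ be convex, $N\ge3$, and $\frac1{N-2}\le\a\le\frac2{N-2}$. Then $h$ is concave and has exactly one maximum point. Hence the whole family converges in Theorems~\ref{conj:thm} and~\ref{end:thm}(b).
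\end{prop}

This includes the bilaplacian ($\a=1$) in dimensions three and four. We do not know whether the maximum point is unique in convex domains when $\a(N-2)<1$, nor whether all positive solutions in a convex domain concentrate at one point.

In the plane, the bound on $U$ in Theorem~\ref{all:thm} can be made uniform in $\a\ge1$. This proves, in a stronger form, the conjecture of Kamburov and Sirakov \cite[Section 1]{KS} that both components are bounded by $C\log(\a\b)$.

\begin{prop}\label{plane:prop}
Let $\Omega\subset\R^2$ be a bounded $C^2$ domain and $\eta>0$. There is $C=C(\Omega,\eta)$ such that, if $\a,\b\ge1$ and $\a\b\ge1+\eta$, every positive solution of \eqref{sys} satisfies
\[
|U|_\infty\le C\Big(1+\frac{\log\b}\a\Big),\qquad |V|_\infty\le C\Big(1+\frac{\log\a}\b\Big).
\]
\end{prop}

Let us comment on the proofs. The difficulty in Theorems~\ref{all:thm} and~\ref{end:thm}(a) lies at the boundary. The classical way to control solutions there is the moving plane method \cite{DLN}, which needs convexity when $N\ge3$ and $\b$ is large. We use instead the two inequalities
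\[
\frac c\delta\int_{\{\dist(x,\partial\Omega)<\delta\}}\uU^{\,q}\ \le\ \int_{\partial\Omega}U_\nu V_\nu\ \le\ C\int_\Omega U^q ,
\]
where $\uU(x)$ is the minimum of $U$ on a ball around $x$ and the constants do not depend on $\b$. The first comes from barriers and the second from a Rellich identity. Together with the weak Harnack inequality, they prevent the energy from accumulating near $\partial\Omega$. Theorem~\ref{conj:thm} follows from the equality case in the Jensen inequality used in \cite[Theorem 1.7]{AST}. For $N\ge3$, the deficit in this inequality competes with the entropy of $V_\b^\b$, and their balance gives the scale and the profile in Theorem~\ref{profile:thm}. For $N=2$ we show directly that $D^2V_\b$ is almost a multiple of the identity near the peak.

Besides \cite{AST}, the closest earlier works are the following. For $N=2$ and $\a\ge1$, Kamburov and Sirakov \cite{KS} proved that $|V|_\infty$ and $\int_\Omega V^\b$ are bounded for all positive solutions. For $\a=1$ they obtained $|U|_\infty\le C\log\b$, with a lower bound of the same order in the disc. Our use of the Harnack inequality at maximum points (Lemma~\ref{max:lem}) is taken from their paper. Guo and Pu \cite{GP} study the planar system with two large exponents, and their Proposition~2.2 gives an estimate like Proposition~\ref{plane:prop} under an additional bound on the energy.

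For $\a=\frac2{N-2}$, Guerra \cite{Gue} showed that least-energy solutions in convex domains remain bounded and develop one or two peaks, and he characterized the location when there is only one. Theorem~\ref{end:thm}(b) rules out the second peak and removes the convexity. For $N=4$ the system becomes $\Delta^2V=V^\b$ with Navier conditions. Its least-energy solutions were analyzed in \cite{BEG}, and Dai and Duyckaerts \cite{DD} bounded all its positive solutions under geometric conditions on $\Omega$. Theorem~\ref{end:thm}(a) needs no such condition.

Section~\ref{bounds:sec} contains the proofs of Theorem~\ref{all:thm} and Proposition~\ref{plane:prop}. Theorems~\ref{conj:thm} and~\ref{profile:thm} are proved in Section~\ref{les:sec}, Theorem~\ref{end:thm} in Section~\ref{end:sec}, and Proposition~\ref{convex:prop} in Section~\ref{convex:sec}. Two auxiliary lemmas are collected in the appendix.

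\subsection{Notation}

The norm of $L^t(\Omega)$ is $|\cdot|_t$, $d(x):=\dist(x,\partial\Omega)$, and $\nu$ is the outer normal. Unless stated otherwise, $c,C>0$ depend only on $\Omega$, $\a$ and objects already fixed, and never on $\b$. Positive solutions are classical, hence in $C^2(\overline\Omega)$. For such a solution we put
\[
E:=\int_\Omega U^q=\int_\Omega V^{\b+1},\qquad m:=\int_\Omega V^\b,\qquad A:=|U|_\infty,\qquad M:=|V|_\infty ,
\]
and we often omit the index $\b$.

We set $G(x,y)=0$ if $x\notin\Omega$ or $y\notin\Omega$, and $G\mu:=\int G(\cdot,y)\,d\mu(y)$. The fundamental solution of $-\Delta$ is $\Gamma$, and $H(x,y):=\Gamma(x-y)-G(x,y)$. By the maximum principle,
\begin{equation}\label{H}
0\le H(x,y)\le c_Nd(x)^{2-N}\qquad\text{for }x\in\Omega,\ y\in\R^N,\ N\ge3 .
\end{equation}
For $t<1^{**}$, the map $x\mapsto G(\cdot,x)$ is continuous from $\overline\Omega$ to $L^t(\Omega)$. Hence, if $\mu_n\weakto\mu$ as measures on $\overline\Omega$, then
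\begin{equation}\label{compact}
G\mu_n\to G\mu\quad\text{in }L^t(\Omega)\text{ for }t<1^{**}\text{ and in }W^{1,t}_0(\Omega)\text{ for }t<1^*,
\end{equation}
where the second convergence uses the compact embedding of $BL_0(\Omega)$ in $W^{1,t}_0(\Omega)$, see \cite[Appendix A]{AST}. For $\sigma>0$ it also follows that $h\in C(\overline\Omega)$ and $h=0$ on $\partial\Omega$.

\section{Uniform bounds for positive solutions}\label{bounds:sec}

In this section $\sigma\ge0$, $\b\ge\b_0$, and $(U,V)$ is a positive solution of \eqref{sys}.

\subsection{The energy}

Fix $t_0>0$ such that $(\xi,t)\mapsto\xi-t\nu(\xi)$ is a diffeomorphism from $\partial\Omega\times[0,t_0]$ onto $\{x\in\overline\Omega: d(x)\le t_0\}$, with $d(\xi-t\nu(\xi))=t$. For $x\in\Omega$ let
\[
B^x:=B_{d(x)/2}(x),\qquad \uU(x):=\inf_{B^x}U .
\]

\begin{lemma}\label{bdry:lem}
It holds
\begin{gather}
\int_{\partial\Omega}U_\nu V_\nu\le CE,\label{rellich}\\
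\uU(\xi-t\nu(\xi))^q\le C\,U_\nu(\xi)V_\nu(\xi)\qquad\text{for }\xi\in\partial\Omega,\ 0<t\le t_0.\label{hopf}
\end{gather}
\end{lemma}
\begin{proof}
Fix a smooth vector field $X$ on $\R^N$ with $X\cdot\nu\ge1$ on $\partial\Omega$, and let $a_{ij}:=\partial_iX_j+\partial_jX_i-\delta_{ij}\dv X$. We integrate the Rellich identity (cf.\ \cite{Mit})
\[
\dv\big[(X\cdot\nabla V)\nabla U+(X\cdot\nabla U)\nabla V-(\nabla U\cdot\nabla V)X\big]=(X\cdot\nabla V)\Delta U+(X\cdot\nabla U)\Delta V+a_{ij}\partial_iU\partial_jV .
\]
Using the equations and integrating by parts in each term on the right, we get
\[
\int_{\partial\Omega}(X\cdot\nu)U_\nu V_\nu=\int_\Omega\Big(\frac{V^{\b+1}}{\b+1}+\frac{U^q}q\Big)\dv X-\int_\Omega U\,\partial_i(a_{ij}\partial_jV).
\]
By the Calder\'on-Zygmund estimate with the fixed exponent $q'=q/\a$, the last integral is at most $C|U|_q\|V\|_{W^{2,q'}}\le C|U|_q|U^\a|_{q'}=CE$ in absolute value. Since $U_\nu V_\nu\ge0$, this gives \eqref{rellich}.

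Let $x=\xi-t\nu(\xi)$, so that $B_t(x)\subset\Omega$ touches $\partial\Omega$ at $\xi$. In $B_t(x)\setminus B^x$, $U$ is larger than the harmonic function equal to $\uU(x)$ on the inner sphere and to $0$ on the outer one. Thus $-U_\nu(\xi)\ge c\,\uU(x)/t$. In $B_t(x)$, $V$ is larger than the solution of $-\Delta\varphi=\uU(x)^\a1_{B^x}$ vanishing on $\partial B_t(x)$. Thus $-V_\nu(\xi)\ge c\,t\,\uU(x)^\a$. The product of these two inequalities is \eqref{hopf}.
\end{proof}

\begin{prop}\label{energy:prop}
Let $L:=1$ if $\sigma>0$, and $L:=\log(e+A)$ if $\sigma=0$. Then $E\le CL^{k}$, where $k:=1+(N+1)q$.
\end{prop}
\begin{proof}
Let $\phi>0$ be the first Dirichlet eigenfunction, with eigenvalue $\lambda_1$ and $|\phi|_1=1$, and let $a:=\int_\Omega V^\b\phi=\lambda_1\int_\Omega U\phi$. The classical bound $G(x,y)\ge c\,\phi(x)\phi(y)$ (see \cite[Lemma 3.2]{BC}) gives $U\ge ca\phi$. By Jensen's inequality,
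\[
ca^\a\le\int_\Omega U^\a\phi=\lambda_1\int_\Omega V\phi\le\lambda_1a^{1/\b}.
\]
Since $1/\b\le\a/2$, we have $a\le C$. As $\phi\ge c\,d(x)$ in $B^x$, this yields
\begin{equation}\label{interior}
\uU(x)\le Cd(x)^{-N-1}.
\end{equation}

Next we claim that
\begin{equation}\label{revH}
\fint_{B^x}U^q\le1+CL\,\uU(x)^q .
\end{equation}
If $\sigma>0$, then $q<1^{**}$ and this follows from Lemma~\ref{wH:lem}. If $\sigma=0$, then $q=1^{**}$, and the same lemma bounds the left-hand side by $1+C\int_1^{e+A}\lambda^{q-1}(\uU(x)/\lambda)^q\,d\lambda$.

If $|x-y|<d(y)/3$, then $y\in B^x$ and $|B^x|\le Cd(y)^N$. By Fubini's theorem, $E\le C\int_\Omega\big(\fint_{B^x}U^q\big)dx$, so $E\le C+CL\int_\Omega\uU^{\,q}$. For $\delta\le t_0$, we use Lemma~\ref{bdry:lem} in $\{d<\delta\}$ and \eqref{interior} in $\{d\ge\delta\}$ to obtain
\[
E\le C+C_1L\delta E+CL\delta^{-(N+1)q}.
\]
It remains to take $\delta=\min\{t_0,1/(2C_1L)\}$.
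\end{proof}

\subsection{Estimates near the maximum points}

\begin{lemma}\label{max:lem}
There is $c_0=c_0(\Omega)>0$ with the following property. Let $\varphi\in C^2(\Omega)\cap C(\overline\Omega)$ be positive in $\Omega$ and zero on $\partial\Omega$, with $|\Delta\varphi|\le F$, and let $Z=\varphi(x^*)$ be its maximum. If $\theta\in(0,1]$ and $r=c_0(\theta Z/F)^{1/2}$, then $d(x^*)\ge4r$ and $\varphi\ge(1-\theta)Z$ in $B_r(x^*)$.
\end{lemma}
\begin{proof}
Extended by zero, $\varphi$ satisfies $\Delta\varphi\ge-F$ in $\R^N$. Therefore $\fint_{B_R(x^*)}(Z-\varphi)\le FR^2$ for all $R>0$. For $R=2d(x^*)$, a fixed proportion of the ball lies outside $\Omega$, so $Z\le CFd(x^*)^2$. Hence $d(x^*)\ge4r$ if $c_0$ is small. The inhomogeneous Harnack inequality for $Z-\varphi\ge0$ then gives $Z-\varphi\le CFr^2\le\theta Z$ in $B_r(x^*)$, again for small $c_0$.
\end{proof}

Let $x^*$ and $y^*$ be maximum points of $V$ and $U$, respectively. Lemma~\ref{max:lem} with $\theta=1/\b$ and $\theta=1/2$ gives
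\begin{align}
V&\ge\Big(1-\frac1\b\Big)M\ \text{ and }\ V^\b\ge\frac{M^\b}4\quad\text{in }B_r(x^*), & r^2&:=\frac{c_0^2M}{\b A^\a},\label{r}\\
U&\ge\frac A2\quad\text{in }B_s(y^*),\qquad d(y^*)\ge4s, & s^2&:=\frac{c_0^2A}{2M^\b}.\label{s}
\end{align}
Comparison with paraboloids in these balls shows that $A\ge M^\b r^2/(8N)$ and $M\ge cA^\a s^2$. In other words,
\begin{equation}\label{AM}
M^{\b+1}\le C(\Omega)\,\b A^q,\qquad A^q\le CM^{\b+1}.
\end{equation}
Moreover, $M\le CA^\a\le CM^{\a\b}$ by the maximum principle. Since $\b/(\a\b-1)\le2/\a$, we get
\begin{equation}\label{Mlow}
M^\b\ge c,\qquad M\ge c .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{all:thm}]
(a) Proposition~\ref{energy:prop} gives $E\le C$, hence $m\le|\Omega|+E\le C$. By \eqref{r}, $M^\b r^N\le C$, and by \eqref{Mlow}
\begin{equation}\label{Mup}
M^\b\le C(\b A^\a)^{N/2}.
\end{equation}
Let $\tau:=M^{-\b/N}$. If $N\ge3$, we split the integral $U(x)=\int_\Omega G(x,y)V^\b(y)\,dy$ at $|x-y|=\tau$ and find $A\le CM^{\b(N-2)/N}$. With \eqref{Mup}, this gives $M^{\b\sigma/2}\le C\b^{N/2}$, and both bounds follow. If $N=2$, then $2\pi G(x,y)\le\log\frac{\diam\Omega}\tau+\log_+\frac\tau{|x-y|}$, so that
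\begin{equation}\label{Alog}
A\le\frac m{4\pi}\log M^\b+C .
\end{equation}
With \eqref{Mup}, this gives $M^\b\le C\b(\log\b)^\a$ and $A\le C\log\b$.

(b) Up to a subsequence, $V_\b^\b\weakto\mu$ on $\overline\Omega$. Then $U_\b\to U_\infty:=G\mu$ as in \eqref{compact}. It follows that $U_\b^\a\to U_\infty^\a$ in $L^t(\Omega)$ and $V_\b\to V_\infty$ in $W^{2,t}(\Omega)$ for $1<t<1^{**}/\a$. Since $\sigma>0$, we have $1^{**}/\a>N/2$, so $V_\b\to V_\infty$ uniformly.

By (a), $\max V_\infty=1$. Hence $U_\infty\not\equiv0$, and so $U_\infty>0$ in $\Omega$. The set $K$ is compact in $\Omega$, and $V_\b^\b\to0$ locally uniformly in $\overline\Omega\setminus K$, so $\mu$ is supported in $K$. Therefore
\[
\int_\Omega U_\infty(-\Delta V_\infty)=\lim_{\b\to\infty}\int_\Omega U_\b^q=\lim_{\b\to\infty}\int_\Omega V_\b\,V_\b^{\b}=\int V_\infty\,d\mu=\mu(\Omega)=|\Delta U_\infty|_T ,
\]
and \eqref{1bi:def} holds with $v=V_\infty$. Finally, $\Delta V_\infty=0$ a.e.\ on the level set $K$, while $-\Delta V_\infty=U_\infty^\a>0$. Thus $|K|=0$.
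\end{proof}

\begin{remark}\label{annulus}
In an annulus, the minimization which defines $\Lambda_\b$ can be carried out among radial functions, and it produces radial positive solutions. Their limit $V_\infty$ is radial and superharmonic, and $|K|=0$. By the minimum principle, $K$ is a single sphere, and $\mu$ is uniformly distributed on it. So Theorem~\ref{conj:thm} fails without the least-energy assumption.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{plane:prop}]
Here the constants depend only on $\Omega$ and $\eta$. By symmetry it suffices to estimate $A$. Lemma~\ref{max:lem} holds in $C^2$ domains, and using it with $\theta=1/(2\b)$ we get the first inequality in \eqref{AM} for all $\a,\b\ge1$. By \cite[Proposition 2.1]{KS}, $\int_\Omega U^\a\le C$ and $d(y^*)>\delta$ for some $\delta=\delta(\Omega)\in(0,1)$.

Let $\bar U(t)$ be the mean of $U$ on $\partial B_t(y^*)$ and $m(t):=\int_{B_t(y^*)}V^\b$, so that $\bar U'(t)=-m(t)/(2\pi t)$. For $t_1:=\delta e^{-\a}$, Jensen's inequality gives
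\[
\frac{\a\,m(t_1)}{2\pi}\le\int_{t_1}^\delta\frac{m(t)}{2\pi t}\,dt\le\bar U(t_1)\le\fint_{B_{t_1}(y^*)}U\le(Ct_1^{-2})^{1/\a}\le C .
\]
Hence $m(t)\le\min\{C/\a,\pi t^2M^\b\}$ for $t\le t_1$, and by \eqref{AM}
\[
A=\bar U(t_1)+\int_0^{t_1}\frac{m(t)}{2\pi t}\,dt\le C+\frac C\a\log_+M^\b\le C+\frac C\a\log\b+C\log_+A .
\]
The last term is at most $A/2+C$.
\end{proof}

\section{Least-energy solutions and limit profiles}\label{les:sec}

Let $\sigma\ge0$ and $\b\ge\b_0$, so that $p<q$. We use the following known facts, see \cite[Section 4]{BMT} and \cite[Section 3]{AST}: least-energy solutions exist, they are positive up to sign, and $U/|U|_q$ achieves $\Lambda_\b$. In terms of the probability density $\rho_\b:=V^\b/m$, this reads
\begin{equation}\label{var}
\Lambda_\b=\min_{\rho\in L^p(\Omega)\setminus\{0\}}\frac{|\rho|_p}{|G\rho|_q}=\frac{|\rho_\b|_p}{|G\rho_\b|_q}=E^{\frac\a q-\frac1{\b+1}} .
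\end{equation}
In the rest of this section $\sigma>0$.

\subsection{The limit measure}

For a probability measure $\rho$ on $\Omega$, consider the Jensen deficit
\begin{equation}\label{D}
\cD(\rho):=\int h\,d\rho-|G\rho|_q^q=\int_\Omega\bigg[\int G(x,y)^q\,d\rho(x)-\Big(\int G(x,y)\,d\rho(x)\Big)^q\bigg]dy .
\end{equation}
The expression in brackets is nonnegative.

\begin{lemma}\label{jensen:lem}
Let $\mu\ne0$ be a finite signed measure on $\Omega$ with $|G\mu|_q^q=|\mu|(\Omega)$. Then $|\mu|(\Omega)\ge m_*$, and equality implies $\mu=\pm m_*\delta_x$ with $h(x)=h_*$.
\end{lemma}
\begin{proof}
Let $a:=|\mu|(\Omega)$ and $\rho:=|\mu|/a$. Then $a\le a^q|G\rho|_q^q=a^q\big(\int h\,d\rho-\cD(\rho)\big)\le a^qh_*$, that is, $a\ge m_*$. If equality holds, then $\int h\,d\rho=h_*$ and $\cD(\rho)=0$. Since $t\mapsto t^q$ is strictly convex, $G(\cdot,y)$ is constant $\rho$-a.e., for a.e.\ $y$. By Fubini's theorem, $G(x,\cdot)=G(x',\cdot)$ a.e.\ in $\Omega$, and so $x=x'$, for $\rho\otimes\rho$-a.e.\ $(x,x')$. Hence $\rho$ is a Dirac mass.
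\end{proof}

\begin{proof}[Proof of Theorem~\ref{conj:thm}]
Let $h(x)=h_*$ and test \eqref{var} with $\rho=1_{B_t(x)}/|B_t|$, $t<d(x)$. Then $G\rho=G(\cdot,x)$ outside $B_t(x)$. Letting $\b\to\infty$ and then $t\to0$, we obtain $\limsup\Lambda_\b\le h_*^{-1/q}$. By \eqref{var}, $\mu(\Omega)=|G\mu|_q^q=\lim E\le m_*$, and Lemma~\ref{jensen:lem} gives $\mu=m_*\delta_{x_M}$ with $h(x_M)=h_*$.

For any maximum point $x_M$ of $h$ and $x\in\Omega$, H\"older's inequality yields
\[
\int_\Omega G(x,y)\big(m_*G(y,x_M)\big)^\a dy\le h_*^{-1}h(x)^{1/q}h_*^{\a/q}\le1 .
\]
Equality holds for $x=x_M$. It holds at no other point, since it forces $G(x,\cdot)$ to be a multiple of $G(x_M,\cdot)$. This shows that $K=\{x_M\}$, and that $\pm m_*G(\cdot,x_M)$ solves \eqref{1bi}. Every solution $u$ of \eqref{1bi} satisfies $|u|_q^q=|\Delta u|_T$ and has energy $\frac\a q|\Delta u|_T$, so the last claim also follows from Lemma~\ref{jensen:lem}.
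\end{proof}

The statement of Theorem~\ref{profile:thm} does not involve $x_M$, so we may freely pass to subsequences in its proof. We can thus assume that
\begin{equation}\label{setting}
\rho_\b\weakto\delta_{x_M},\qquad m\to m_*,\qquad M\to1,\qquad x_\b\to x_M,
\end{equation}
where the last property follows from $K=\{x_M\}$. We write $\eps=\eps_\b$, and
\[
f_\b(z):=\eps^N\rho_\b(x_\b+\eps z),\qquad \cS(f):=\int_{\R^N}f\log f .
\]

\begin{remark}\label{entropy:rmk}
If the functions $g_n\ge0$ are uniformly bounded, $g_n\to g$ pointwise, and $\int_{\R^N}|z|^\sigma g_n\le C$, then $g_n\to g$ and $g_n\log g_n\to g\log g$ in $L^1(\R^N)$. Indeed, the tails are uniformly small, because $g_n|\log g_n|\le|z|^{\sigma/2}g_n+C\exp(-\frac12|z|^{\sigma/2})$ for large $|z|$.
\end{remark}

\subsection{The profile for \texorpdfstring{$N\ge3$}{N>2}}\label{N3:sec}

Now $0<\sigma<2$. Let $\cP$ be the set of bounded probability densities $f$ on $\R^N$ with $f\log f\in L^1(\R^N)$. For $f\in\cP$ let
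\[
\cD_0(f):=\int_{\R^N}\big[\Gamma^q*f-(\Gamma*f)^q\big]\in[0,\infty],\qquad \cF(f):=\cS(f)+\frac1q\cD_0(f).
\]

\begin{lemma}\label{radial:lem}
Every minimizer of $\cF$ in $\cP$ with $\cF(f)<\infty$ is radial about some point. Problem \eqref{limsys} has at most one radial solution.
\end{lemma}
\begin{proof}
Since $t^q=q\a\int_0^\infty(t-\lambda)_+\lambda^{q-2}d\lambda$, Tonelli's theorem gives
\[
\cD_0(f)=q\a\int_0^\infty\Big[\int_{\R^N}(\Gamma-\lambda)_+-\int_{\R^N}(\Gamma*f-\lambda)_+\Big]\lambda^{q-2}\,d\lambda .
\]
Let $f^\sharp$ be the symmetric decreasing rearrangement of $f$. The set $O:=\{\Gamma*f>\lambda\}$ is open and bounded. By Riesz's inequality,
\[
\int_{\R^N}(\Gamma*f-\lambda)_+=\int_O(\Gamma*f-\lambda)\le\int_{O^\sharp}(\Gamma*f^\sharp-\lambda)\le\int_{\R^N}(\Gamma*f^\sharp-\lambda)_+ .
\]
As $\Gamma$ is strictly decreasing, the first inequality is strict when $O\ne\emptyset$, unless $f$ is a translate of $f^\sharp$ \cite[Theorem 3.9]{LL}. Since $\cS(f^\sharp)=\cS(f)$, the first claim follows.

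The equations in \eqref{limsys} are invariant under the scaling
\[
(u,w)\mapsto\big(\lambda^{2/\a}u(\lambda\,\cdot),\ w(\lambda\,\cdot)+(2+\tfrac2\a)\log\lambda\big),
\]
which multiplies $\int e^w$ by $\lambda^{\sigma/\a}$. So it is enough to show that two radial solutions of the equations coincide if $w_1(0)=w_2(0)$ and $u_1,u_2$ are positive and vanish at infinity. If $u_1(0)=u_2(0)$, this is uniqueness for the initial value problem. Suppose that $u_1(0)>u_2(0)$. As long as $u_1>u_2$, we have $\Delta(w_1-w_2)<0$, hence $w_1<w_2$, hence $\Delta(u_1-u_2)>0$. Thus $u_1-u_2$ is increasing for all radii, a contradiction.
\end{proof}

\begin{prop}\label{N3:prop}
Problem \eqref{limsys} has a radial solution $(u,w)$. Moreover, $f_\b\to e^w$ locally uniformly, $\int_{\R^N}|z|^\sigma f_\b\le C$, and $\eps^{N-2}A\to m_*u(0)$.
\end{prop}
\begin{proof}
For a bounded probability density $\rho$ on $\Omega$, and $f=\eps^N\rho(x+\eps\,\cdot)$ with any center $x$, let
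\begin{equation}\label{Q}
Q_\b(\rho):=(\b+1)\log\frac{h_*^{1/q}|\rho|_p}{|G\rho|_q}+N\log\eps
=\b\log\int_{\R^N}f^{1+1/\b}-\frac{\b+1}q\log\frac{\int_\Omega h\rho-\cD(\rho)}{h_*} .
\end{equation}
By \eqref{var}, $\rho_\b$ minimizes $Q_\b$. With $G_\eps(z,\zeta):=\eps^{N-2}G(x+\eps z,x+\eps\zeta)$, formula \eqref{D} becomes
\begin{equation}\label{Deps}
\eps^{-\sigma}\cD(\rho)=\int_{\R^N}\bigg[\int G_\eps(z,\zeta)^qf(z)\,dz-\Big(\int G_\eps(z,\zeta)f(z)\,dz\Big)^q\bigg]d\zeta .
\end{equation}
We always have $G_\eps(z,\zeta)\le\Gamma(z-\zeta)$. By \eqref{H}, the difference is at most $C\eps^{N-2}$ for all $z$, if $x$ is close to $x_M$, $\zeta$ is bounded, and $\b$ is large.

\emph{Step 1: upper bound.} Let $g\in\cP$ have compact support, and take $x=x_M$, $\rho=\eps^{-N}g((\cdot-x_M)/\eps)$. The integrand in \eqref{Deps} is uniformly bounded and converges pointwise to that of $\cD_0(g)$. It vanishes unless $x_M+\eps\zeta\in\Omega$. In that case $|\zeta|\le\eps^{-1}\diam\Omega$, so $G_\eps(\cdot,\zeta)$ is positive and harmonic in $B_{c|\zeta|}(0)$. Therefore $G_\eps(z,\zeta)=G_\eps(0,\zeta)(1+O(|\zeta|^{-1}))$ for $z$ in the support of $g$ and $|\zeta|$ large. The first order terms cancel in the brackets, which are thus bounded by $C\Gamma(\zeta)^q|\zeta|^{-2}=C|\zeta|^{\sigma-2-N}$. By dominated convergence, $\eps^{-\sigma}\cD(\rho)\to\cD_0(g)<\infty$.

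Since $h$ is smooth (Lemma~\ref{analytic:lem}), $\int_\Omega h\rho=h_*+O(\eps^2)$. Recalling that $\b\eps^\sigma=h_*$ and $\sigma<2$, we get $Q_\b(\rho)\to\cF(g)$.

For a general $g\in\cP$, let $\theta_R:=\int_{B_R}g$ and $g_R:=g1_{B_R}/\theta_R$. Then $\cS(g_R)\to\cS(g)$ as $R\to\infty$, and $\theta_R\cD_0(g_R)\le\cD_0(g)$ because $\cD_0$ is concave and nonnegative. We conclude that
\begin{equation}\label{upper}
\limsup_{\b\to\infty}Q_\b(\rho_\b)\le\inf_{\cP}\cF<\infty .
\end{equation}

\emph{Step 2: tightness.} Using Jensen's inequality, $h\le h_*$, and $-\log(1-t)\ge t$ in \eqref{Q}, we find
\begin{equation}\label{lower}
Q_\b(\rho_\b)\ge\cS(f_\b)+\frac1q\,\eps^{-\sigma}\cD(\rho_\b).
\end{equation}
By \eqref{H}, there is $\eta>0$ such that $G(x,y)\ge\frac12\Gamma(x-y)\ge2G(x',y)$ whenever $x\in B^{x_M}$, $x'\in\Omega$, and $|y-x|<\eta|x-x'|$. Restricting the integral \eqref{D} to these $y$, we get $\cD(\frac12\delta_x+\frac12\delta_{x'})\ge c|x-x'|^\sigma$. Now $\rho_\b$ is the average of $\frac12\delta_x+\frac12\delta_{x'}$ with respect to $\rho_\b\otimes\rho_\b$. So, by Jensen's inequality again,
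\[
\cD(\rho_\b)\ge c\int_{B^{x_M}}\int_\Omega|x-x'|^\sigma\rho_\b(x')\rho_\b(x)\,dx'\,dx .
\]
As $\int_{B^{x_M}}\rho_\b\to1$, there are points $z_\b\in\R^N$ with
\[
I_\b:=\int_{\R^N}|z-z_\b|^\sigma f_\b\le C\eps^{-\sigma}\cD(\rho_\b).
\]
For every $\delta>0$, Jensen's inequality also gives $\cS(f_\b)\ge-\delta I_\b-\log\int_{\R^N}e^{-\delta|z|^\sigma}$. Taking $\delta$ small, we deduce from \eqref{upper} and \eqref{lower} that $I_\b\le C$.

In particular $f_\b(0)=\max f_\b\ge c$. By Theorem~\ref{all:thm}(a), $f_\b\le C$ and $A\le C\eps^{2-N}$. The radius in \eqref{r} therefore satisfies $r\ge c\eps$, and $f_\b\ge c$ in a fixed ball around the origin. Hence $z_\b$ is bounded, and $\int|z|^\sigma f_\b\le C$.

\emph{Step 3: the limit.} Let
\[
u_\b(z):=\frac{\eps^{N-2}}m\,U(x_\b+\eps z),\qquad w_\b(z):=\b\Big(\frac{V(x_\b+\eps z)}M-1\Big).
\]
Then $0\le u_\b\le C$, $w_\b\le0=w_\b(0)$, and in the rescaled domains
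\[
-\Delta u_\b=f_\b=f_\b(0)\Big(1+\frac{w_\b}\b\Big)^\b,\qquad -\Delta w_\b=\frac{h_*m^\a}M\,u_\b^\a,\qquad\text{with }\ \frac{h_*m^\a}M\to1 .
\]
By the Harnack inequality and elliptic estimates, a subsequence of $w_\b$ converges in $C^1_{loc}(\R^N)$, and $f_\b$ converges locally uniformly to a positive function $f=:e^w$. By Remark~\ref{entropy:rmk}, $f\in\cP$, $f_\b\to f$ in $L^1(\R^N)$, and $\cS(f_\b)\to\cS(f)$.

Since $f_\b$ is bounded, $\Gamma*f_\b\to u:=\Gamma*f$ and $\Gamma^q*f_\b\to\Gamma^q*f$ uniformly. By the estimate on $\Gamma-G_\eps$, it follows that $u_\b\to u$ locally uniformly, so $(u,w)$ solves \eqref{limsys}. It also follows that the integrand in \eqref{Deps}, for $\rho=\rho_\b$ and $x=x_\b$, converges pointwise to that of $\cD_0(f)$. By Fatou's lemma, \eqref{lower} and \eqref{upper}, $f$ minimizes $\cF$ in $\cP$.

By Lemma~\ref{radial:lem}, $w$ and $u$ are radial about some point. This point is the only maximum point of $w$, because $\Delta w<0$, so it is the origin. The same lemma shows that the limit does not depend on the subsequence. Finally, $u_\b(0)\le\max u_\b\le\max\Gamma*f_\b$, and both bounds tend to $u(0)$.
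\end{proof}

\subsection{The profile for \texorpdfstring{$N=2$}{N=2}}

Let $R:=d(x_M)/3$. By \eqref{setting}, $U\ge c$ in $B_{2R}(x_M)$ for large $\b$.

\begin{lemma}\label{hessian:lem}
For large $\b$, it holds $\big|D^2V+\frac12U^\a\,\mathrm{Id}\big|\le C(1+U^{\a-1})$ in $B_R(x_M)$.
\end{lemma}
\begin{proof}
Fix a point of $B_R(x_M)$ and take it as the origin. The function $V-\Gamma*(U^\a1_{B_R})$ is harmonic in $B_R$. It is uniformly bounded there, since $M$ and $|U^\a|_{q'}$ are. Therefore
\begin{equation}\label{pv}
D^2V(0)+\frac12U(0)^\a\,\mathrm{Id}=\mathrm{p.v.}\!\int_{B_R}D^2\Gamma(y)\,U(y)^\a\,dy+O(1).
\end{equation}
Let $\bar U(y)$ be the mean of $U$ on the circle $\partial B_{|y|}$, and $\tilde U:=U-\bar U$. Since $U$ is superharmonic, $c\le\bar U\le U(0)$. The gradient of $H(\cdot,x)$ is bounded in $B_R$, uniformly for $x\in\Omega$. Hence
\[
\tilde U(y)=\frac1{2\pi}\int_\Omega k_x(y)V(x)^\b\,dx+O(|y|),\qquad k_x(y):=\log\frac{\max\{|x|,|y|\}}{|x-y|}.
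\]
For $1\le t<\infty$, the norm of $k_x$ in $L^t(\R^2;|y|^{-2}dy)$ is finite, and by scaling it does not depend on $x\neq0$. As $m\le C$, Minkowski's inequality gives
\begin{equation}\label{osc}
\int_{B_R}|\tilde U(y)|^t\,|y|^{-2}\,dy\le C_t .
\end{equation}
The kernel $D^2\Gamma$ has mean zero on circles and is $O(|y|^{-2})$. So we may replace $U^\a$ by $U^\a-\bar U^\a$ in the integral in \eqref{pv}. This difference is bounded by $C|\tilde U|$ if $\a\le1$, and by $C\big(U(0)^{\a-1}|\tilde U|+|\tilde U|^\a\big)$ if $\a>1$. We conclude by \eqref{osc}.
\end{proof}

\begin{prop}\label{N2:prop}
It holds $f_\b\to\frac1\pi e^{-|z|^2}$ locally uniformly, $\int_{\R^2}|z|^2f_\b\le C$, and $A/\log\b\to m_*/(4\pi)$.
\end{prop}
\begin{proof}
Given $T>0$, by \eqref{setting} there is $\delta\in(0,R)$ such that $U=mG\rho_\b\ge T$ in $B_\delta(x_M)$ for large $\b$. If $T$ is large, Lemma~\ref{hessian:lem} gives $D^2V\le-2\,\mathrm{Id}$, and so $V\le M-|x-x_\b|^2$, in this ball. Outside of it $V\le1-c$, because $K=\{x_M\}$. Thus $V^\b\le M^\b e^{-c\b|x-x_\b|^2}$ in $\Omega$.

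Let $B'$ be the ball with center $x_\b$ and radius $\b^{-1/2}\log\b$. Since $M^\b\le C\b(\log\b)^\a$, the function $V^\b$ tends to zero faster than any power of $\b$, uniformly in $\Omega\setminus B'$. Hence $\int_{B'}V^\b\to m_*$. Moreover $G\ge(\frac1{4\pi}-o(1))\log\b$ in $B'\times B'$. Together with \eqref{Alog}, this gives
\[
\Big(\frac{m_*}{4\pi}-o(1)\Big)\log\b\le\min_{\overline{B'}}U\le A\le\Big(\frac{m_*}{4\pi}+o(1)\Big)\log\b .
\]
By the definition of $\eps$, we get $\b\eps^2U^\a\to4$ uniformly in $B'$. Lemma~\ref{hessian:lem} then gives $\b\eps^2D^2V\to-2\,\mathrm{Id}$ uniformly in $B'$. By Taylor's formula,
\[
V(x)^\b=M^\b\exp\Big(-(1+o(1))\frac{|x-x_\b|^2}{\eps^2}\Big)\qquad\text{uniformly in }B'.
\]
Integrating, we find $\pi\eps^2M^\b\to m_*$, and the claims on $f_\b$ follow.
\end{proof}

\subsection{Asymptotics for the eigenvalue}

\begin{proof}[Proof of Theorem~\ref{profile:thm}]
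Propositions~\ref{N3:prop} and~\ref{N2:prop} and Remark~\ref{entropy:rmk} give \eqref{profile} and \eqref{Urate}. Evaluating \eqref{profile} at the origin and taking logarithms, we obtain \eqref{Vrate}.

Let $\theta:=\frac1{\b+1}=1-\frac1p$ and $\psi(\theta):=\log(h_*^{1/q}\Lambda_\b)$. Since $E\to m_*$, we have $\psi(0^+)=0$ by \eqref{var}. Since $1/\Lambda_\b$ is the norm of $G:L^p(\Omega)\to L^q(\Omega)$, the function $\psi$ is concave by the Riesz-Thorin theorem.

By \eqref{var}, the function $\theta'\mapsto\log|\rho_\b|_{1/(1-\theta')}-\psi(\theta')$ has a minimum at $\theta'=\theta$. Hence, wherever $\psi$ is differentiable,
\[
\psi'(\theta)=\cS\Big(\frac{\rho_\b^p}{|\rho_\b|_p^p}\Big)=\cS\Big(\frac{V^{\b+1}}E\Big)=N\log\frac1{\eps_\b}+\int_{\R^N}we^w+o(1).
\]
Here we applied Remark~\ref{entropy:rmk} to $\eps^NV(x_\b+\eps\,\cdot)^{\b+1}/E$, which is at most $Cf_\b$ and converges to $e^w$. Now $N\log\frac1{\eps_\b}$ equals $\frac N\sigma\log\frac1\theta+\text{const}+o(1)$, with the additional term $\a\log\log\frac1\theta$ if $N=2$. Integrating over $(0,\theta)$, we get
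\[
\psi(\theta)=\theta\Big(N\log\frac1{\eps_\b}+\frac N\sigma+\int_{\R^N}we^w+o(1)\Big),
\]
which gives \eqref{Lrate}.
\end{proof}

\section{The case of the endpoint exponent}\label{end:sec}

In this section $N\ge3$ and $\a=\frac2{N-2}$, so that $q=\frac N{N-2}=\frac{\a N}2$ and $q'=\frac N2$.

\begin{proof}[Proof of Theorem~\ref{end:thm}(a)]
We may assume that $M\ge e$. Let $y^*$ and $s$ be as in \eqref{s}, $d_*:=d(y^*)\ge4s$, and $b:=A^\a s^2$. By \eqref{AM}, $b\ge cM/\b$. Comparison with a radial harmonic function in $B_{d_*}(y^*)\setminus B_s(y^*)$ gives
\begin{equation}\label{Ulow}
U(y)\ge cA\Big(\frac s{s+|y-y^*|}\Big)^{N-2}\qquad\text{for }|y-y^*|\le\tfrac34d_* .
\end{equation}
In the same ball, $G(y^*,y)\ge c|y-y^*|^{2-N}$. Therefore $M\ge V(y^*)\ge cb\log(d_*/s)$, and so
\begin{equation}\label{ds}
\log(d_*/s)\le C\b .
\end{equation}

Next we bound $d_*$ from below. Suppose that $d_*\le t_0$, and write $y^*=\xi^*-d_*\nu(\xi^*)$. If $\xi\in\partial\Omega$ and $|\xi-\xi^*|\le cd_*$, then $x:=\xi-d_*\nu(\xi)$ satisfies $|x-y^*|\le d_*/4$. So \eqref{Ulow} holds in $B^x$, and $\uU(x)^q\ge cA^q(s/d_*)^N=cb^{N/2}d_*^{-N}$. We integrate \eqref{hopf} over these $\xi$, and use \eqref{rellich} and Proposition~\ref{energy:prop}. This gives $b^{N/2}/d_*\le CE\le CL^k$. Hence $1/d_*\le C\b^{N/2}L^k$, which also holds if $d_*>t_0$. By \eqref{ds},
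\[
\log(1/s)\le C\b+k\log L .
\]
On the other hand, \eqref{AM} gives $\log A\le\frac{\b+1}q\log M+C$. It follows that $L\le C\b\log M$ and
\[
2\log\frac1s\ge\b\log M-\log A-C\ge\frac{\a\b-1}q\log M-C\ge c\b\log M-C .
\]
Thus $\b\log M\le C\b+C\log(\b\log M)$, which implies $M\le C$.
\end{proof}

For part (b) we use the inequality of Adams \cite[Theorem 2]{Ada}, in the form
\begin{equation}\label{adams}
\int_\Omega\exp\Big(\frac N\kappa\,\frac{|\Gamma*g|^q}{|g|_{N/2}^q}\Big)\le C\qquad\text{for all }g\in L^{N/2}(\Omega)\setminus\{0\}.
\end{equation}
Fix $R>\diam\Omega$. Definition \eqref{h0:def} can be written as
\begin{equation}\label{hR}
h(x)=\kappa\log R-\int_{B_R(x)}\big[\Gamma(x-y)^q-G(x,y)^q\big]\,dy .
\end{equation}
For $x\in\Omega$ the integrand is nonnegative and $O(|x-y|^{-2})$, by \eqref{H}, so $h(x)$ is finite. For $x\in\partial\Omega$, formula \eqref{hR} gives $h(x)=-\infty$. By Fatou's lemma, $h(x)\to-\infty$ as $d(x)\to0$.

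Step 2 below is a concentration-compactness argument, and Step 3 translates the source term. Similar arguments are used for the planar system in \cite[Section 2]{GP}.

\begin{proof}[Proof of Theorem~\ref{end:thm}(b)]
\emph{Step 1: height and mass.} Fix $x\in\Omega$ and test \eqref{var} with $\rho=1_{B_t(x)}/|B_t|$, where $t=e^{-\b/(Nq)}$. Then $|\rho|_p^q\to e$ and $|G\rho|_q^q\ge\kappa\b/(Nq)-C$, so $\limsup\b\Lambda_\b^q\le Nqe/\kappa$. For large $\b$, \eqref{var} gives $E<1$ and then $E^\a\le\Lambda_\b^q$. Thus
\[
\ell_\b:=\frac N{\kappa\b E^\a}\qquad\text{satisfies}\qquad\liminf_{\b\to\infty}\ell_\b\ge\frac1{qe}.
\]
Since $V\le\Gamma*U^\a$ and $|U^\a|_{N/2}^q=E^\a$, inequality \eqref{adams} yields
\begin{equation}\label{expV}
\int_\Omega\exp(\b\ell_\b V^q)\le C .
\end{equation}
We restrict this integral to the ball in \eqref{r}. By \eqref{AM} and $c\le M\le C$, its radius satisfies $r^N\ge c\b^{-N/2}M^{-\b}$. We obtain
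\[
\ell_\b\Big(1-\frac1\b\Big)^qM^q\le\log M+o(1).
\]
But $\log t\le t^q/(qe)$ for all $t>0$, with equality only for $t=e^{1/q}$. Hence $M\to e^{1/q}$ and $\ell_\b\to1/(qe)$, that is, $\b E^\a\to Nqe/\kappa$.

For $\eta>0$ and large $\b$, we have $\log V\le\ell_\b V^q-c_\eta$ on the set $\{V\le e^{1/q}-\eta\}$. By \eqref{expV}, the integral of $V^\b$ over this set is exponentially small. It follows that $E/m\to e^{1/q}$, and therefore $\b^{1/\a}m\to m_0$.

\emph{Step 2: there is only one peak.} Let $v:=E^{-2/N}V$, so that $|\Delta v|^{N/2}=U^q/E$. Up to a subsequence, $U^q/E\weakto\omega$, a probability measure on $\overline\Omega$. Since $|U|_1\le Cm\le CE$, we have $U/E^{1/q}\to0$ in $L^1(\Omega)$. Hence $v\to0$ weakly in $W^{2,N/2}(\Omega)$ and strongly in $W^{1,N/2}(\Omega)$.

By duality, $1/\Lambda_\b$ is also the norm of $G:L^{N/2}(\Omega)\to L^{\b+1}(\Omega)$, and $|v|_{\b+1}=1/\Lambda_\b$ by \eqref{var}. So, for every smooth $\chi:\R^N\to[0,1]$,
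\[
\frac{|\chi V|_{\b+1}}{|V|_{\b+1}}=\Lambda_\b|\chi v|_{\b+1}\le|\Delta(\chi v)|_{N/2}\to\Big(\int\chi^{N/2}d\omega\Big)^{2/N}.
\]
Thus every $x\in\overline\Omega$ with $\omega(\{x\})<1$ has a neighborhood on which the integral of $V^{\b+1}$ is at most $e^{-c\b}E$ for large $\b$. By compactness, this cannot happen at all points. So $\omega=\delta_{x_0}$ for some $x_0\in\overline\Omega$. Since $m$ behaves like a power of $\b$, we get for every $\delta>0$ and large $\b$
\begin{equation}\label{tail}
|\rho_\b1_{\Omega\setminus B_\delta(x_0)}|_p\le e^{-c_\delta\b}.
\end{equation}
In particular $\rho_\b\weakto\delta_{x_0}$.

\emph{Step 3: location.} Fix $x_1\in\Omega$ and $\delta=d(x_1)/2$. Let $\rho':=\rho_\b1_{B_\delta(x_0)}$, and let $\rho'':=\rho'(\cdot+x_0-x_1)$, which vanishes outside $B_\delta(x_1)$. By \eqref{var} and \eqref{tail},
\[
|G\rho''|_q\le\Lambda_\b^{-1}|\rho_\b|_p=|G\rho_\b|_q\le|G\rho'|_q+\Lambda_\b^{-1}e^{-c_\delta\b}.
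\]
By Step 1, $\Lambda_\b^{-1}$ and $|G\rho_\b|_q=E^{1/q}/m$ grow like powers of $\b$. Hence $|G\rho''|_q^q\le|G\rho'|_q^q+o(1)$. By translation invariance, this is equivalent to
\[
\int_{B_R(x_0)}\big[(\Gamma*\rho')^q-(G\rho')^q\big]\le\int_{B_R(x_1)}\big[(\Gamma*\rho'')^q-(G\rho'')^q\big]+o(1).
\]
Both integrands are nonnegative. By \eqref{compact} and its analogue for $\Gamma$, along a subsequence they converge a.e.\ to the integrand in \eqref{hR}, with $x=x_0$ and $x=x_1$ respectively. By \eqref{H}, the one on the right is at most $C(\Gamma*\rho'')^\a$, which is bounded in $L^t(B_R(x_1))$ for $1<t<N/2$. We apply Fatou's lemma on the left and Vitali's theorem on the right, and obtain $h(x_0)\ge h(x_1)$.

So $x_M:=x_0$ lies in $\Omega$ and maximizes $h$. The convergence of $\b^{1/\a}U_\b=\b^{1/\a}m\,G\rho_\b$ follows from \eqref{compact}.
\end{proof}

\section{The case of convex domains}\label{convex:sec}

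Let $\Omega$ be convex and $N\ge3$. We use Borell's theorem \cite{B84,B93} that
\[
\varrho(x,y):=\big(G(x,y)/c_N\big)^{-\frac1{N-2}}\quad\text{is convex in }\Omega\times\Omega .
\]
It can be obtained from the main result of \cite{B93} as follows (see also \cite{LW}). That result says that $\Psi(t,x,y):=-t\log(t^N\mathsf p(t^2,x,y))$ is convex, where $\mathsf p$ is the Dirichlet heat kernel of $\Omega$. Then $\Theta:=t\exp\big(\frac\Psi{(N-1)t}\big)$ is convex too, and $G$ is a multiple of $\int_0^\infty\Theta^{1-N}dt$. The Borell-Brascamp-Lieb inequality gives the convexity of $\varrho$.

\begin{proof}[Proof of Proposition~\ref{convex:prop}]
The assumption on $\a$ means that $0\le\sigma\le1$. By the Brunn-Minkowski inequality,
\[
a(x,t):=\Big(\frac{|\{y\in\Omega:\varrho(x,y)<t\}|}{|B_1|}\Big)^{1/N}
\]
is concave in $\Omega\times(0,\infty)$. By \eqref{H}, $\varrho(x,y)\ge|x-y|$ and $\varrho(x,y)/|x-y|\to1$ as $y\to x$. So $a(x,t)/t$ is nonincreasing in $t$, with limits $1$ at zero and $0$ at infinity. For $\tau\in(0,1)$, the set $\{(x,t):a(x,t)>\tau t\}$ is convex. It therefore has the form $\{0<t<S_\tau(x)\}$, where $S_\tau:\Omega\to(0,\infty)$ is concave. For $\delta>0$, the layer cake formula gives
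\begin{equation}\label{layer}
\begin{aligned}
\int_\Omega\max\{\varrho(x,y),\delta\}^{\sigma-N}dy&=(N-\sigma)|B_1|\int_\delta^\infty\Big(\frac{a(x,t)}t\Big)^Nt^{\sigma-1}\,dt\\
&=(N-\sigma)|\partial B_1|\int_0^1\tau^{N-1}\int_\delta^{\max\{S_\tau(x),\delta\}}t^{\sigma-1}\,dt\,d\tau .
\end{aligned}
\end{equation}
Note that $G^q=c_N^q\varrho^{\sigma-N}$. If $\sigma>0$, we let $\delta\to0$. If $\sigma=0$, we first subtract from \eqref{layer} the identity $\int_{B_R(x)}\max\{|x-y|,\delta\}^{-N}dy=|\partial B_1|(\log\frac R\delta+\frac1N)$, and then use \eqref{hR}. The result is
\[
h(x)=\frac{\kappa(N-\sigma)}\sigma\int_0^1\tau^{N-1}S_\tau(x)^\sigma\,d\tau\quad\text{if }\sigma>0,\qquad
h(x)=\kappa N\int_0^1\tau^{N-1}\log S_\tau(x)\,d\tau-\frac\kappa N\quad\text{if }\sigma=0,
\]
with $\kappa=c_N^q|\partial B_1|$ in both cases. As $\sigma\le1$, $h$ is concave.

If $h$ had two maximum points, it would be constant on the segment between them. By Lemma~\ref{analytic:lem}, it would be constant on the whole chord of $\Omega$ through these points. This is impossible, because at $\partial\Omega$ the function $h$ tends to $0$ if $\sigma>0$ and to $-\infty$ if $\sigma=0$.
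\end{proof}

\appendix
\section{Auxiliary results}

The first lemma is the classical weak Harnack inequality. We recall the proof because we need the limiting exponent.

\begin{lemma}\label{wH:lem}
Let $t=1^{**}$ if $N\ge3$, and let $t\in(1,\infty)$ if $N=2$. There is $C=C(N,t)$ such that every superharmonic $\varphi\in C^2(\overline{B_1})$ which is positive in $B_1$ satisfies
\[
\big|\{y\in B_{1/2}:\varphi(y)>\lambda\}\big|\le C\Big(\frac{\inf_{B_{1/2}}\varphi}\lambda\Big)^t\qquad\text{for all }\lambda>0 .
\]
\end{lemma}
\begin{proof}
We may assume that the infimum is $1$. Write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is the Green potential in $B_1$ of $g:=(-\Delta\varphi)1_{B_{3/4}}$. Then $\varphi_2$ is nonnegative and harmonic in $B_{3/4}$, so $\varphi_2\le C$ in $B_{1/2}$ by Harnack's inequality. Moreover $\varphi_1\ge c\int g$ in $B_{1/2}$, so $\int g\le C$. Finally, the Green operator of $B_1$ is bounded from $L^1$ to $L^{t,\infty}$.
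\end{proof}

\begin{lemma}\label{analytic:lem}
If $N\ge3$ and $\sigma\ge0$, then $h$ is real analytic in $\Omega$.
\end{lemma}
\begin{proof}
Fix $x_0\in\Omega$, $\delta=d(x_0)/4$, and $\chi\in C_c^\infty(B_{2\delta}(x_0))$ with $\chi=1$ in $B_\delta(x_0)$. For $x$ close to $x_0$, the map $z\mapsto z+\chi(z)(x-x_0)$ is a diffeomorphism of $\Omega$, and it is a translation near $x_0$. Changing variables in \eqref{h:def} or \eqref{h0:def}, we get
\[
h(x)-h(x_0)=\int_\Omega\Big[P(x,z)^q\big(1+\nabla\chi(z)\cdot(x-x_0)\big)-1\Big]G(x_0,z)^q\,dz,\qquad P(x,z):=\frac{G\big(x,z+\chi(z)(x-x_0)\big)}{G(x_0,z)} .
\]
We claim that $P(\cdot,z)$ extends holomorphically to a complex neighborhood of $x_0$ which does not depend on $z$, and that $|P(x,z)-1|\le C|x-x_0||z-x_0|^{N-2}$ there. There are three regions.
\begin{itemize}
\item If $|z-x_0|\le\delta$, then $P-1=\big(H(x_0,z)-H(x,z+x-x_0)\big)/G(x_0,z)$, and $H$ is harmonic, hence analytic, in $\Omega\times\Omega$.
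\item If $\delta\le|z-x_0|\le2\delta$, the claim follows by compactness, since $G$ is analytic off the diagonal.
\item If $|z-x_0|\ge2\delta$, then $P(\cdot,z)$ is positive and harmonic in $B_{2\delta}(x_0)$, with $P(x_0,z)=1$. The claim follows from Harnack's inequality and the estimates for derivatives of harmonic functions.
\end{itemize}
In a smaller neighborhood we have $|P-1|\le\frac12$. There the integrand is holomorphic in $x$ and bounded by $C|z-x_0|^{\sigma-2}\in L^1(\Omega)$, so the integral is holomorphic as well.
\end{proof}

\end{document}
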